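\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Harm}{Harm}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\res}{res}
\newcommand{\sabcd}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

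\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor*}{Corollary}

\begin{document}

\title[Bilinear differential relations for Eisenstein series]{All bilinear differential relations between Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all linear relations, modulo Eisenstein series and their derivatives, among the products $D^iE\cdot D^jE'$. Here $E$ and $E'$ are Eisenstein series of arbitrary weights and levels, and $D=q\,d/dq$. Every such relation is an instance of one three-term identity, which contains the Borisov--Gunnells relations and is proved by Liouville's elementary method. We also give explicit relations among Rankin--Cohen brackets of Eisenstein series, for any prescribed weights and order.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $e(z)=\exp(2\pi iz)$ and $q^\alpha=e(\alpha\tau)$, with $\tau$ in the upper half-plane. For an integer $k\geqslant1$ and a parameter $u=(u_1,u_2)\in(\R/\Z)^2$, let
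\begin{equation}\label{def E}
E^{(k)}_u(\tau)=-\frac{(k-1)!}{(-2\pi i)^k}\sum_{(m,n)\neq(0,0)}\frac{e(mu_2-nu_1)}{(m\tau+n)^k|m\tau+n|^{2s}}\bigg|_{s=0},
\end{equation}
the value at $s=0$ being obtained by analytic continuation. This function is holomorphic in $\tau$ unless $(k,u)=(2,0)$. In that case we let $E^{(2)}_0$ denote the holomorphic part $\frac1{12}-2\sum\sigma_1(n)q^n$. Put $D=\frac1{2\pi i}\frac d{d\tau}$. Let $\cE$ be the complex vector space spanned by $1$ and all the $D^jE^{(k)}_u$ with $j\geqslant0$, $k\geqslant1$ and $u\in(\Q/\Z)^2$. Let $\cE_0\subset\cE$ be the subspace of series without constant term.

Many classical identities assert that a sum of products of two elements of $\cE$ lies again in $\cE$. Examples are Ramanujan's differential equations, the evaluations of convolution sums of divisor functions, and the agreement between the various expressions of a cusp form by products and Rankin--Cohen brackets. So are the three-term relations of Borisov and Gunnells \cite{BG01,BG03}, made explicit by Brunault \cite{Bru24}. Some of these identities have a formal proof. Others are found by computing in a space of modular forms of known dimension. We show that they all have the same formal origin.

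A \emph{Schwartz function} on $\Q^r$ is a function that vanishes outside some lattice and is periodic under some lattice. A \emph{quasi-polynomial} is a finite sum of products of a Schwartz function and a polynomial. For a quasi-polynomial $\varphi$ on $\Q^2$, put
\[
\bE(\varphi)=\sum_{xy>0}\sgn(x)\,\varphi(x,y)\,q^{xy}.
\]
These series are exactly the elements of $\cE_0$ (Lemma \ref{lem E}). Let $\cP$ be the space of quasi-polynomials in the entries of $\gamma=\sabcd abcd\in M_2(\Q)$. We write $\odot$ for the formal product in $\Sym^2\cE_0$, and define a linear surjection $\cP\to\Sym^2\cE_0$, $F\mapsto[F]$, by
\[
[\varphi(a,d)\,\psi(b,-c)]=\bE(\varphi)\odot\bE(\psi).
\]
When the products in $[F]$ are carried out, one obtains the series
\[
\bB(F)=\sum_{ad>0>bc}\sgn(ab)\,F(\gamma)\,q^{\det\gamma}.
\]

Let $U=\sabcd0{-1}1{-1}$, a matrix of order $3$. We call $F\in\cP$ \emph{cyclic} if $F(\gamma U)=F(\gamma)$. Equivalently, $F$ is a sum of three terms $F_0(\gamma)+F_0(\gamma U)+F_0(\gamma U^2)$. Finally, put
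\[
\partial F(a,d)=\sideset{}{^*}\sum_{b=-a}^{0}F\sabcd ab0d-\sideset{}{^*}\sum_{c=-d}^{0}F\sabcd a0cd .
\]
The starred sum of $h$ from $x$ to $y$ means $\frac12\sum_{t\in\Q}(\sgn(y-t)-\sgn(x-t))h(t)$. It is an oriented sum in which the endpoints have weight $\frac12$.

\begin{thm}\label{main thm}
{\rm(i)} If $F\in\cP$ is cyclic, then $\partial F$ is a quasi-polynomial and
\begin{equation}\label{eq three}
\bB(F)=\bE(\partial F).
\end{equation}

{\rm(ii)} Conversely, let $f_1,g_1,\dots,f_r,g_r\in\cE_0$ satisfy $f_1g_1+\dots+f_rg_r\in\cE$. Then there is a cyclic $F\in\cP$ such that
\[
f_1\odot g_1+\dots+f_r\odot g_r=[F]\qquad\text{in }\Sym^2\cE_0 .
\]
\end{thm}

The main assertion is (ii). It allows arbitrary complex coefficients, weights, levels and orders of differentiation, and it includes weight one and the quasimodular series of weight two.

As an example of (i), take $F=a^2+ab+b^2$ on $M_2(\Z)$, extended by zero. Then $\partial F=(5a^3+a)/6-a^2d$ on $\Z^2$, and \eqref{eq three} reads
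\[
12\sum_{0<m<n}\sigma_1(m)\sigma_1(n-m)=5\sigma_3(n)+(1-6n)\sigma_1(n).
\]
The Borisov--Gunnells relations are instances in which the polynomial part of $F$ involves only one row of $\gamma$.

Let $S_k$ be the space of cusp forms of weight $k$ for all congruence subgroups. Raum and Xia \cite{RX20} proved that for $k\geqslant2$, every element of $S_k$ is a linear combination of Eisenstein series and products of two of them. Together with Theorem \ref{main thm}, this gives a presentation by generators and relations.

\begin{cor*}
Multiplication, followed by projection along $\cE$, induces an isomorphism
\[
\Sym^2\cE_0\big/\{[F]:F\text{ cyclic}\}\;\cong\;\bigoplus_{k\geqslant2}\bigoplus_{j\geqslant0}D^jS_k .
\]
\end{cor*}

Brunault \cite[Section 6]{Bru24} asks for analogues of the Borisov--Gunnells relations in level one, for quasimodular forms, and for Rankin--Cohen brackets. Theorem \ref{main thm} describes every relation in each of these settings. However, \eqref{eq three} usually mixes brackets of different orders. Our second result gives relations in which the order is fixed and the parameters are real. The bracket of order $n$ of forms of weights $k$ and $l$ is
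\[
[f,g]_n=\sum_{r=0}^n(-1)^r\binom{n+k-1}{n-r}\binom{n+l-1}{r}D^rf\,D^{n-r}g .
\]
For a homogeneous polynomial $P$ divisible by $(XY)^n$, define $P[u,v]_n$ by linearity from
\[
X^{k+n-1}Y^{l+n-1}[u,v]_n=[E^{(k)}_u,E^{(l)}_v]_n .
\]

\begin{thm}\label{thm RC}
Let $n\geqslant1$.

{\rm(i)} Let $P$ be homogeneous and divisible by $(XY(X+Y))^n$. If $u,v,w\in(\R/\Z)^2$ are non-zero and $u+v+w=0$, then
\[
P(X,Y)[u,v]_n+P(-X-Y,X)[v,w]_n+P(Y,-X-Y)[w,u]_n=0 .
\]

{\rm(ii)} Let $k,l\geqslant1$. Let $u,v\in(\R/\Z)^2$ satisfy $v\neq ru$ for all integers $r$ with $0\leqslant r\leqslant n+\max(k+1,l)$. Put $R_{r,r}=0$ and, for $r\neq s$,
\[
R_{r,s}=(s-r)^{k+l+n-3}\sum_{\substack{u'+v'=u\\ ru'+sv'=v}}[E^{(k)}_{u'},E^{(l)}_{v'}]_n ,
\]
where $u',v'\in(\R/\Z)^2$. Then
\begin{equation}\label{eq RC}
\sum_{r=0}^{l+n}\sum_{s=0}^{k+n}(-1)^{r+s}\binom{l+n}r\binom{k+n}sR_{r,s+1}=0 .
\end{equation}
\end{thm}

Part (i) requires the total weight to be at least $3n+2$, whereas (ii) applies to every triple $(k,l,n)$. For $k=l=n=1$ we have $R_{s,r}=-R_{r,s}$, and \eqref{eq RC} becomes
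\[
R_{0,1}+3R_{1,2}+R_{2,3}-2R_{0,2}-2R_{1,3}+R_{0,3}=0 .
\]

The proof of Theorem \ref{main thm}(ii) starts from the observation that $[F]$ changes sign when $\gamma$ is transposed. The three-term relation therefore holds for the rows of $\gamma$ as well as for its columns. The quotient by these relations is then built from \emph{two} spaces of modular symbols, on which the Hecke operators are forced to agree. A sign obstruction removes the Eisenstein part of this quotient. On the cuspidal part, injectivity reduces to a local statement about Godement--Jacquet zeta integrals.

We now describe the earlier work. The telescoping argument behind \eqref{eq three} is Liouville's. It was developed by Skoruppa \cite{Sko93} and by Huard, Ou, Spearman and Williams \cite{HOSW02}, and we claim no originality for part (i) beyond its formulation. In level one, the link between such identities, Rankin--Cohen brackets and pairs of period polynomials is due to Zagier \cite{Zag91}. Bachmann, K\"uhn and Matthes \cite{BKM21} derive level one identities with derivatives from the Fay identity. Three-term relations for products in higher level are proved in \cite{BG01,BG03,Pas06,KR17,Bru24}. The partial fraction method that we use for Theorem \ref{thm RC} goes back to Eisenstein \cite{Wei76}.

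In the converse direction, Hirose, Sato and Tasaka \cite{HST15} showed that partial fractions give all relations among products of two undifferentiated Eisenstein series of level one. See also \cite[Theorem 5]{GKZ06} and \cite[Section 7]{Pas06}. Theorem \ref{main thm}(ii) treats all levels and all derivatives. Its proof is modelled on the theta correspondence for $2\times2$ matrices, due to Shimizu \cite{Shi72}. The geometric form of this correspondence \cite{KM90} was applied by Branchereau \cite{Bra26} to derive the Borisov--Gunnells relations in weight two.

Theorem \ref{main thm} has two limitations. It concerns products of two factors only. Also, the level of $F$ may exceed that of the given identity, and we do not bound it.

\subsection{Notations and definitions.}
We denote by $\A$ the ring of finite ad\`eles of $\Q$, and by $|\cdot|$ the id\`ele norm. Thus $\A^\times=\Q_{>0}\times\widehat\Z^\times$, and the Schwartz functions on $\Q^r$ are the restrictions of the elements of $C_c^\infty(\A^r)$.

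Let $G=\GL_2$, with diagonal torus $T$ and upper unipotent subgroup $N$. Let $\delta(\diag(t_1,t_2))=|t_1/t_2|$. We write $\Ind(\eta_1,\eta_2)$ for the normalised principal series. A group written as a subscript denotes coinvariants, and $\pi^\vee$ is the contragredient of $\pi$. Haar measures give volume $1$ to $G(\Z_p)$ and $\Z_p^\times$. We put
\[
S=\sabcd0{-1}10,\qquad\varepsilon=\sabcd100{-1},\qquad\gamma^\iota=\sabcd d{-b}{-c}a=S\,{}^t\gamma\,S^{-1}.
\]
A newform is a normalised cuspidal newform of any level and character. Its Fourier coefficients are written $a_m(g)$, with $a_m(g)=0$ for $m\notin\Z$.

\section{Eisenstein series and quasi-polynomials}\label{sec:eis}

The definition of $\bE$ gives, for $\lambda\in\Q^\times$,
\begin{equation}\label{eq sym E}
\bE(\varphi(y,x))=\bE(\varphi),\quad\bE(\varphi(\lambda x,y/\lambda))=\sgn(\lambda)\bE(\varphi),\quad\bE(xy\varphi)=D\bE(\varphi).
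\end{equation}

\begin{lem}\label{lem E}
The space $\cE_0$ consists of the series $\bE(\varphi)$.
\end{lem}

\begin{proof}
For $u\in(\Q/\Z)^2$, the Fourier expansion \cite[Lemma 1]{Bru24} says that $-E^{(k)}_u$ differs by a constant from $\bE(\varphi_uy^{k-1})$, where $\varphi_u(x,y)=\one_\Z(x)e(xu_2)\one_{u_1+\Z}(y)$. With \eqref{eq sym E}, this gives one inclusion.

For the other, \eqref{eq sym E} reduces us to $\varphi=\varphi_0y^{k-1}$ with $\varphi_0$ a Schwartz function. After a substitution $(x,y)\mapsto(x/h,hy)$, we may assume that $\varphi_0$ vanishes for $x\notin\Z$ and has period $1$ in $y$. Then $\varphi_0$ is a linear combination of the $\varphi_u$.
\end{proof}

Let $\cQ$ be the algebra of quasimodular forms of all weights for all congruence subgroups, and let $\cS=\bigoplus_{k\geqslant1,\,j\geqslant0}D^jS_k$.

\begin{lem}\label{lem pr}
We have $\cQ=\cE\oplus\cS$. The projection $\pr:\cQ\to\cS$ commutes with $D$, and with the substitutions $\tau\mapsto r\tau+s$ for $r\in\Q_{>0}$ and $s\in\Q$.
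\end{lem}

\begin{proof}
The space $\cQ$ is the direct sum of the constants, the spaces $D^jM_k$ of derivatives of modular forms of weight $k\geqslant1$, and the lines $\C D^jE^{(2)}_0$ \cite[Proposition 20]{Zag08}. Splitting $M_k$ into its Eisenstein and cuspidal parts gives the first assertion. The operators in question preserve $\cS$. They preserve $\cE$ by Lemma \ref{lem E}, since $\varphi(x/r,y)$ and $e(sxy)\varphi(x,y)$ are again quasi-polynomials.
\end{proof}

In particular, $\bB(F)\in\cQ$ for every $F\in\cP$.

\section{The three-term relation}\label{sec:three}

\begin{proof}[Proof of Theorem \ref{main thm}{\rm(i)}]
Let $h$ be a quasi-polynomial on $\Q$, supported on $\nu\Z$ with $\nu>0$. For $a\in\nu\Z$, let $I(a)$ be the starred sum of $h$ from $-a$ to $0$. Then
\[
I(a+\nu)-I(a)=\tfrac12\bigl(h(-a)+h(-a-\nu)\bigr)\qquad(a\in\nu\Z),
\]
so $I$, extended by zero, is a quasi-polynomial. It follows that $\partial F$ is a quasi-polynomial.

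Put $\chi(\gamma)=\sgn(ab)$ if $ad>0>bc$, and $\chi(\gamma)=0$ otherwise. As $F$ is cyclic,
\[
\bB(F)=\sum_\gamma\omega(\gamma)F(\gamma)q^{\det\gamma},\qquad\omega(\gamma)=\chi(\gamma)+\chi(\gamma U)+\chi(\gamma U^2),
\]
where $\gamma$ runs over the matrices of positive determinant modulo right multiplication by $U$. Let $v_1,v_2$ be the columns of $\gamma$, and let $v_3=-v_1-v_2$. Then $\gamma U=(v_2,v_3)$ and $\gamma U^2=(v_3,v_1)$.

Let $s(v)$ be the sign of the product of the two coordinates of $v$. If one of $v_1,v_2$ lies on a coordinate axis, then $\chi(\gamma)=0$. Otherwise $\chi(\gamma)=\frac12(s(v_2)-s(v_1))$. Hence $\omega(\gamma)=0$ unless exactly one of $v_1,v_2,v_3$ lies on an axis.

If that vector is horizontal, the orbit has a unique representative $\sabcd ab0d$. Then $\omega=1$ if $b$ lies strictly between $0$ and $-a$, and $\omega=0$ otherwise. If it is vertical, the orbit has a unique representative $\sabcd a0cd$. Then $\omega=-1$ if $c$ lies strictly between $0$ and $-d$, and $\omega=0$ otherwise.

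So $\bE(\partial F)-\bB(F)$ is the contribution of the endpoints of the starred sums, namely
\[
\frac12\sum_{ad>0}\Bigl(F\sabcd a{-a}0d-F\sabcd a0{-d}d\Bigr)q^{ad}.
\]
This vanishes, because $\sabcd a{-a}0dU=\sabcd{-a}0d{-d}$ and the range of summation is stable under $(a,d)\mapsto(-a,-d)$.
\end{proof}

Let $\cR\subset\cP$ be the space of those $F$ for which $[F]=[F_0]$ with $F_0$ cyclic. We have just shown that $\pr\bB$ vanishes on $\cR$. Theorem \ref{main thm}(ii) says that its kernel is exactly $\cR$.

\begin{lem}\label{lem sym}
Let $F\in\cP$.

{\rm(a)} If $t,t'\in T(\Q)$ and $\det(tt')=1$, then $[F(t\gamma t')]=\sgn(\det t)[F]$.

{\rm(b)} We have $[F(\gamma S)]=[F(S\gamma)]=[F(\gamma^\iota)]=-[F]$.

{\rm(c)} If $F(U\gamma)=F(\gamma)$ for all $\gamma$, then $F\in\cR$.
\end{lem}

\begin{proof}
For (a) and (b), take $F=\varphi(a,d)\psi(b,-c)$ and use \eqref{eq sym E}. In (a) the two factors are rescaled by $t_1t_1'$ and $t_1t_2'$, whose product has the sign of $\det t$. The three functions in (b) are
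\[
\varphi(b,-c)\psi(-a,-d),\qquad\varphi(-c,b)\psi(-d,-a),\qquad\varphi(d,a)\psi(-b,c).
\]
In (c), the function $F(\gamma^\iota)$ is cyclic because $(\gamma U)^\iota=U^{-1}\gamma^\iota$. We conclude by (b).
\end{proof}

\section{Relations for Rankin--Cohen brackets}\label{sec:RC}

We prove Theorem \ref{thm RC} by comparing Fourier coefficients with respect to the parameters. This section is not used later.

For $\lambda=\lambda_1\tau+\lambda_2$ and $\mu=\mu_1\tau+\mu_2$ in $\Z\tau+\Z$, put $\chi_u(\lambda)=e(\lambda_1u_2-\lambda_2u_1)$ and $\langle\lambda,\mu\rangle=\mu_1\lambda-\lambda_1\mu\in\Z$.

\begin{lem}\label{lem Fourier}
Fix $\tau$. On the open set where $u\neq0$ and $v\neq0$, the bracket is continuous in $(u,v)$, and as distributions
\[
[E^{(k)}_u,E^{(l)}_v]_n=\frac{(k+n-1)!\,(l+n-1)!}{n!\,(-2\pi i)^{k+l+n}}\sum_{\lambda,\mu\neq0}\frac{\langle\lambda,\mu\rangle^n}{\lambda^{k+n}\mu^{l+n}}\chi_u(\lambda)\chi_v(\mu).
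\]
\end{lem}

\begin{proof}
The series in \eqref{def E} has coefficients of polynomial growth. It therefore defines a distribution in $u$ that is entire in $s$. For $u\neq0$, its pointwise analytic continuation is entire in $s$ and continuous in $(\tau,u,s)$ \cite[Chap.~VIII, \S13]{Wei76}. The two agree when $s$ has large real part, hence at $s=0$.

By Cauchy's formula, the functions $D^rE^{(k)}_u$ are continuous for $u\neq0$. After pairing with a test function in $u$, we may differentiate the series termwise in $\tau$. Now
\[
D^r\lambda^{-k}=(-2\pi i)^{-r}\frac{(k+r-1)!}{(k-1)!}\lambda_1^r\lambda^{-k-r},
\]
and the binomial theorem gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm RC}]
The hypotheses ensure that no parameter occurring in the identities is zero. So it suffices to show that, when the brackets are replaced by the distributions of Lemma \ref{lem Fourier}, the coefficient of $\chi_u(\lambda)\chi_v(\mu)$ vanishes. In every term this coefficient has the factor $\langle\lambda,\mu\rangle^n$. Since $n\geqslant1$, we may assume that $\lambda$ and $\mu$ are linearly independent over $\Q$.

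(i) The three terms contribute through their Fourier coefficients at $(\lambda,\mu)$, $(\mu-\lambda,-\lambda)$ and $(-\mu,\lambda-\mu)$. By the chain rule, the total is a constant times
\[
\langle\lambda,\mu\rangle^n\,P\Bigl(-\frac\partial{\partial\lambda},-\frac\partial{\partial\mu}\Bigr)\Bigl(\frac1{\lambda\mu}+\frac1{(\mu-\lambda)(-\lambda)}+\frac1{(-\mu)(\lambda-\mu)}\Bigr).
\]
The rational function in parentheses is zero.

(ii) For $r\neq s$, the map $(u',v')\mapsto(u'+v',ru'+sv')$ is a covering of degree $(s-r)^2$. It pulls back $\chi_u(\lambda)\chi_v(\mu)$ to $\chi_{u'}(\lambda+r\mu)\chi_{v'}(\lambda+s\mu)$. Put $A=k+n$, $B=l+n$ and $x_r=\lambda/\mu+r$. Up to a factor independent of $r$ and $s$, the Fourier coefficient of $R_{r,s}$ is
\[
\frac{(x_s-x_r)^{A+B-1}}{x_r^Ax_s^B}=\sum_{j=0}^{A+B-1}(-1)^j\binom{A+B-1}jx_r^{j-A}x_s^{A-1-j}.
\]
This holds for $r=s$ too. A term with $j\geqslant A$ is a polynomial in $r$ of degree less than $B$, so the sum over $r$ in \eqref{eq RC} kills it. A term with $j<A$ is a polynomial in $s$ of degree less than $A$, so the sum over $s$ kills it.
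\end{proof}

\section{A local computation}\label{sec:local}

Fix a prime $p$ and write $G_p=G(\Q_p)$. The group $G_p^2$ acts on $\Omega_p=C_c^\infty(M_2(\Q_p)\times\Q_p^\times)$ by
\begin{equation}\label{eq action}
((g,h)\Phi)(\gamma,\rho)=\Phi(g^{-1}\gamma h,\rho\det g/\det h).
\end{equation}
The function $\rho\det\gamma$ is invariant. For smooth representations $\pi,\pi'$ of $G_p$, put
\[
\Theta_p(\pi,\pi')=(\Omega_p\otimes\pi\otimes\pi')_{G_p^2}.
\]
We study this space through the filtration of $\Omega_p$ by the rank of $\gamma$, a standard device (see for instance \cite{Min08}). We use the basic facts on Jacquet modules and $L$-factors of $G_p$ as given in \cite[\S9, \S26]{BH06}.

\begin{lem}\label{lem support}
Let $\pi$ and $\pi'$ be irreducible.

{\rm(a)} If $\Theta_p(\pi,\pi')\neq0$, then $\pi^\vee$ and $\pi'$ have the same cuspidal support.

{\rm(b)} If $\sigma$ is irreducible and infinite-dimensional, there is an exact sequence
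\[
C_c^\infty(\Q_p^\times)\to\Theta_p(\sigma^\vee,\sigma)\to Y\to0\qquad\text{with }\dim Y\leqslant\dim\sigma_N .
\]
\end{lem}

\begin{proof}
Taking coinvariants is right exact, so we examine the three strata separately. For a unimodular closed subgroup $R\subset G_p^2$, Frobenius reciprocity identifies the coinvariants of $C_c^\infty(G_p^2/R)\otimes\pi\otimes\pi'$ with $(\pi\otimes\pi')_R$.

In rank $2$, use the coordinates $\gamma$ and $y=\rho\det\gamma$. The contribution is $C_c^\infty(\Q_p^\times)\otimes(\pi\otimes\pi')_{G_p}$. The second factor is $\C$ if $\pi'\cong\pi^\vee$, and zero otherwise.

The stratum of rank $1$ is the orbit of $\bigl(\sabcd0100,1\bigr)$. Its stabiliser is generated by $N\times N$ and the torus $T'$ of pairs $(\diag(x,y),\diag(y,x))$, and it is unimodular. The contribution is $(\pi_N\otimes\pi'_N)_{T'}$. The characters of $T$ occurring in $\pi_N$ have the form $\delta^{1/2}\cdot(\eta_1,\eta_2)$, where $\{\eta_1,\eta_2\}$ is the cuspidal support of $\pi$. The same holds for $\pi'$. A non-zero contribution therefore forces $\{\eta_1',\eta_2'\}=\{\eta_1^{-1},\eta_2^{-1}\}$.

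The stratum of rank $0$ is one orbit, with stabiliser $\{\det g=\det h\}$. It contributes only if $\pi$ and $\pi'$ are mutually inverse characters. This proves (a).

For (b), take $Y=(\sigma^\vee_N\otimes\sigma_N)_{T'}$. It suffices to show that $\sigma^\vee_N$ is a cyclic $T$-module, for then $Y$ is a quotient of $\sigma_N$. This is clear if its dimension is at most $1$. Otherwise $\sigma^\vee=\Ind(\eta_1,\eta_2)$ and the dimension is $2$. By Frobenius reciprocity and Schur's lemma, $\operatorname{Hom}_T(\sigma^\vee_N,\delta^{1/2}(\eta_1,\eta_2))$ has dimension $1$. So $T$ does not act by scalars, and the module is cyclic.
\end{proof}

For $\Phi\in\Omega_p$, $\ell\in\sigma^\vee$ and $v\in\sigma$, define a function on $\Q_p^\times$ by
\begin{equation}\label{def W}
W_p(\Phi\otimes\ell\otimes v)(y)=\int_{G_p}\Phi(\gamma,y/\det\gamma)\,\ell(\gamma v)\,d\gamma .
\end{equation}
The integrand has compact support, and $W_p$ factors through $\Theta_p(\sigma^\vee,\sigma)$.

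\begin{lem}\label{lem inj}
If $\sigma$ is irreducible and infinite-dimensional, then $W_p$ is injective on $\Theta_p(\sigma^\vee,\sigma)$.
\end{lem}

\begin{proof}
Let $K$ be the image of $W_p$. On the term $C_c^\infty(\Q_p^\times)$ of Lemma \ref{lem support}(b), the map $W_p$ is the inclusion. So it suffices to prove that $\dim K/C_c^\infty(\Q_p^\times)\geqslant\dim\sigma_N$.

Translating $\rho$ shows that $K$ is a smooth representation of $\Z_p^\times$. Thus $K=\bigoplus_\chi K_\chi$, where $K_\chi$ is the eigenspace for $\chi^{-1}$. Extend each character $\chi$ by $\chi(p)=1$. Take $\Phi=\Phi_0(\gamma)\chi^{-1}(\rho)\one_{\Z_p^\times}(\rho)$ with $\Phi_0\in C_c^\infty(M_2(\Q_p))$. The resulting function $W$ lies in $K_\chi$, and for $s$ of large real part
\[
\int_{\Q_p^\times}W(y)\chi(y)|y|^{s+\frac12}d^\times y=\int_{G_p}\Phi_0(\gamma)\ell(\gamma v)\chi(\det\gamma)|\det\gamma|^{s+\frac12}d\gamma .
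\]
By \cite[Theorem 13.1]{JL70}, the integrals on the right span $L(s,\sigma\otimes\chi)\,\C[p^{\pm s}]$. A compactly supported $W$ gives a Laurent polynomial. Hence $K_\chi$, modulo functions of compact support, has dimension at least the degree of the polynomial $L(s,\sigma\otimes\chi)^{-1}$ in $p^{-s}$.

The sum of these degrees over all $\chi$ is $2$, $1$ or $0$, according as $\sigma$ is a principal series, special or supercuspidal. In each case it equals $\dim\sigma_N$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Pairs of modular symbols}
Let $w\geqslant0$ and $V=\Sym^w\C^2$. Let $\Harm_w\cong V^\vee\otimes V$ be the space of polynomials on $M_2$ spanned by the matrix coefficients $\gamma\mapsto\ell(\gamma v)$. It is stable under $\iota$, and
\begin{equation}\label{eq Cauchy}
\C[a,b,c,d]=\bigoplus_{j,w\geqslant0}(ad-bc)^j\Harm_w .
\end{equation}

Let $\Omega=C_c^\infty(M_2(\A)\times\A^\times)$, with the action \eqref{eq action} of $G(\A)^2$. We regard the elements of $\Omega^{(w)}=\Omega\otimes\Harm_w$ as functions on $M_2(\Q)\times\A^\times$. The group $G(\Q)^2$ acts on them by
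\[
((g,h)\Psi)(\gamma,\rho)=\sgn(\det h)\,\Psi(g^{-1}\gamma h,\rho\det g/\det h).
\]
Let $\St$ be the space of divisors of degree zero on $\mathbf P^1(\Q)$ with complex coefficients. Put
\[
\cC_w=(\Omega^{(w)}\otimes\St\otimes\St)_{G(\Q)^2}.
\]
The module $\St$ is generated by $(\infty)-(0)$. As $G(\Q)$ acts triply transitively on $\mathbf P^1(\Q)$, the annihilator of this element is the left ideal generated by
\begin{equation}\label{eq Manin}
t-1\quad(t\in T(\Q)),\qquad1+S,\qquad1+U+U^2 .
\end{equation}
So $\cC_w$ is the quotient of $\Omega^{(w)}$ by the images of the operators \eqref{eq Manin}, taken in either factor of $G(\Q)^2$.

Let $\cU=\{\xi\in\widehat\Z^\times:\xi\equiv1\bmod3\}$, so that $\widehat\Z^\times$ is the disjoint union of $\cU$ and $-\cU$. Let $\cP_w\subset\cP$ be spanned by the products of Schwartz functions and elements of $\Harm_w$. For $F\in\cP_w$, put $\Psi_F(\gamma,\rho)=F(\gamma)\one_\cU(\rho)$.

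\begin{lem}\label{lem res}
If the class of $\Psi_F$ in $\cC_w$ is zero, then $F\in\cR$.
\end{lem}

\begin{proof}
For each $r\in\Q^\times$, choose $(t_r,t'_r)\in T(\Q)^2$ with $\det t_r/\det t'_r=r$. Define
\[
\res(\Psi)=\sum_{r\in\Q^\times}((t_r,t'_r)\Psi)(\,\cdot\,,1)\in\cP/\cR .
\]
The sum is finite, because $\Q^\times$ is discrete and closed in $\A^\times$. By Lemma \ref{lem sym}(a), it does not depend on the choices. Hence $\res$ is invariant under $T(\Q)^2$.

Choosing $t'_r=1$ and using Lemma \ref{lem sym}(b), we see that $\res$ kills the images of $1+S$ and $1+U+U^2$ in the second factor. Choosing $t_r=1$ and using Lemma \ref{lem sym}(b),(c) gives the same for the first factor. So $\res$ factors through $\cC_w$. Finally $\res(\Psi_F)=F$, since $\Q^\times\cap\cU=\{1\}$.
\end{proof}

\subsection{Fourier coefficients}
With $\chi$ as in Section \ref{sec:three}, put $\kappa(\gamma)=\chi(\gamma)+\chi(\varepsilon\gamma)$. This is $\sgn(ab)$ if $abcd<0$, and zero otherwise. For $\Psi\in\Omega^{(w)}$ and $y\in\A^\times$, define the finite sum
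\[
c(\Psi)(y)=\sum_{\gamma\in G(\Q)}\kappa(\gamma)\Psi(\gamma,y/\det\gamma).
\]
Fix $\xi\in\widehat\Z^\times$, and put $F_r^+(\gamma)=\Psi(\gamma,r\xi)$ and $F_r^-(\gamma)=\Psi(\varepsilon\gamma,-r\xi)$ for $r\in\Q_{>0}$. These functions vanish for almost all $r$. Sorting the matrices by their determinant gives
\begin{equation}\label{eq fxi}
f_\xi(\tau):=\sum_{m\in\Q_{>0}}c(\Psi)(m\xi)q^m=\sum_{r\in\Q_{>0}}\bB(F_r^++F_r^-)(r\tau)\in\cQ .
\end{equation}
We define a function $\beta(\Psi)$ on $\A^\times$ by $\pr f_\xi=\sum_m\beta(\Psi)(m\xi)q^m$.

Two kinds of operators on $\Omega$ commute with $G(\A)^2$. One is translation of $\rho$ by $z\in\A^\times$, written $\Psi\mapsto\Psi^z$. The other is multiplication by $\theta(\rho\det\gamma)$, where $\theta$ is locally constant on $\A$, written $\Psi\mapsto\theta\Psi$.

\begin{lem}\label{lem beta}
{\rm(a)} The map $\beta$ factors through $\cC_w$.

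{\rm(b)} We have $\beta(\Psi^z)(y)=\beta(\Psi)(yz)$ and $\beta(\theta\Psi)(y)=\theta(y)\beta(\Psi)(y)$.

{\rm(c)} If $F\in\cP_w$ satisfies $F(\gamma^\iota)=-F(\gamma)$, then
\[
\sum_m\beta(\Psi_F)(m\xi)q^m=\one_\cU(\xi)\pr\bB(F).
\]
\end{lem}

\begin{proof}
(a) We have $\kappa(t\gamma t')=\sgn(\det t')\kappa(\gamma)$ for diagonal $t,t'$, and $\kappa(S\gamma)=\kappa(\gamma S)=-\kappa(\gamma)$. So $c$ kills the images of $t-1$ and $1+S$.

If $\Psi$ is invariant under $\gamma\mapsto\gamma U$, then the $F_r^\pm$ are cyclic. If it is invariant under $\gamma\mapsto U\gamma$, then so are $F_r^+(\gamma)$ and $F_r^-(\varepsilon\gamma\varepsilon)$, and $F_r^\pm\in\cR$ by Lemma \ref{lem sym}(a),(c). In both cases $\pr f_\xi=0$, by \eqref{eq fxi} and Lemma \ref{lem pr}.

(b) Both formulas hold with $c$ in place of $\beta$. Translation by $z$ permutes the $f_\xi$ and rescales $\tau$, so the first formula follows from Lemma \ref{lem pr}. For the second, let $h$ be a period of $f_\xi$, and hence of $\pr f_\xi$. On $h^{-1}\Z$ the function $m\mapsto\theta(m\xi)$ is periodic. Multiplying Fourier coefficients by it is therefore a linear combination of rational translations of $\tau$, and these commute with $\pr$.

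(c) If $\xi\in\cU$, then $f_\xi=\bB(F)$. Otherwise $c(\Psi_F)(m\xi)$ is the sum of $\kappa(\gamma)F(\gamma)$ over $\det\gamma=-m$. This is zero, because $\kappa(\gamma^\iota)=\kappa(\gamma)$ when $\det\gamma<0$.
\end{proof}

\subsection{Removing the Eisenstein part}
Let $g$ be a newform and let $\sigma_g=\bigotimes'_p\sigma_{g,p}$ be the associated irreducible representation of $G(\A)$. We normalise it as follows. For $p$ prime to the level, the characteristic function of $\{\gamma\in M_2(\Z_p):v_p(\det\gamma)=n\}$ acts on the spherical vector by $a_{p^n}(g)$. If $g$ has weight $w+2$, the central character is then $|\cdot|^{-w}$ times a character of finite order. All the $\sigma_{g,p}$ are infinite-dimensional. Put
\[
\Theta_g=(\Omega\otimes\sigma_g^\vee\otimes\sigma_g)_{G(\A)^2}.
\]

\begin{lem}\label{lem spectral}
There is a surjection $\bigoplus_g\Theta_g\to\cC_w$, where $g$ runs over the newforms of weight $w+2$. It commutes with the operators of Lemma \ref{lem beta}{\rm(b)}.
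\end{lem}

\begin{proof}
Put $M=\St\otimes V^\vee$ and $M'=\St\otimes V\otimes(\sgn\circ\det)$, so that $\cC_w=(\Omega\otimes M\otimes M')_{G(\Q)^2}$. Let
\[
H=(C_c^\infty(G(\A))\otimes M)_{G(\Q)},\qquad H'=(C_c^\infty(G(\A))\otimes M')_{G(\Q)},
\]
with $G(\Q)$ acting by left translation and $G(\A)$ by right translation. For any smooth representation $X$ of $G(\A)$, integration identifies $(X\otimes C_c^\infty(G(\A)))_{G(\A)}$ with $X$. Therefore
\begin{equation}\label{eq adelic}
\cC_w\cong(\Omega\otimes H\otimes H')_{G(\A)^2},
\end{equation}
compatibly with all equivariant endomorphisms of $\Omega$.

The spaces $H$ and $H'$ are spaces of modular symbols of weight $w+2$ and all levels. Let $C\subset H$ and $C'\subset H'$ be the kernels of the boundary maps, which are induced by $\St\subset\C[\mathbf P^1(\Q)]$. If $G(\Q)$ were replaced by its subgroup of positive determinant, these kernels would be dual, at each level, to the sum of the holomorphic and antiholomorphic cusp forms. This is the Eichler--Shimura--Shokurov isomorphism \cite[Section 1]{Mer94}. Passing to $G(\Q)$ selects one eigenspace of complex conjugation, which exchanges the two summands. The centre of $G(\Q)$ acts on $M$ by $z^{-w}$ and on $M'$ by $z^w$. Hence, by multiplicity one,
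\[
C\cong\bigoplus_g\sigma_g^\vee,\qquad C'\cong\bigoplus_g\sigma_g .
\]

Next we describe the targets of the boundary maps. They are $(C_c^\infty(G(\A))\otimes Z)_{T(\Q)N(\Q)}$, with $Z=V^\vee$ and $Z=V\otimes(\sgn\circ\det)$ respectively. The torus acts on the line $Z_N$ by the characters
\[
\nu(t)=t_1^{-w},\qquad\text{respectively}\qquad\nu(t)=t_2^w\sgn(t_1t_2).
\]
Every element of $C_c^\infty(G(\A))$ is fixed by some non-trivial $n\in N(\Q)$, and $Z/(n-1)Z=Z_N$. Also $N(\Q)$ is dense in $N(\A)$. So the $N(\Q)$-coinvariants are $C_c^\infty(N(\A)\backslash G(\A))\otimes Z_N$, where $t\in T(\Q)$ acts by $\delta(t)\nu(t)$ times left translation.

The group $T(\Q)$ is discrete and cocompact in $T(\A)$. Summing over it identifies the target with $\bigoplus\Ind(\eta_1,\eta_2)$, the sum being over the smooth characters of $T(\A)$ that restrict to $\delta^{1/2}\nu$ on $T(\Q)$. Thus $H/C$ and $H'/C'$ embed in direct sums of representations of the respective forms
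\begin{align*}
&\Ind\bigl(\alpha_1|\cdot|^{w+\frac12},\ \alpha_2|\cdot|^{-\frac12}\bigr),&&\alpha_2(-1)=1,\\
&\Ind\bigl(\alpha'_1|\cdot|^{\frac12},\ \alpha'_2|\cdot|^{-w-\frac12}\bigr),&&\alpha'_1(-1)=-1,
\end{align*}
where the $\alpha_i$ and $\alpha_i'$ are characters of finite order of $\A^\times/\Q_{>0}$.

It follows that the quotient of $H\otimes H'$ by $\bigoplus_g\sigma_g^\vee\otimes\sigma_g$ is obtained, by extensions and direct limits, from modules $X\otimes X'$ of the following kind. Each factor is either a cuspidal summand or a submodule of one of the induced representations above, and $(X,X')$ is not of the form $(\sigma_g^\vee,\sigma_g)$. As a $G_p$-module, each factor is a union of modules of finite length whose constituents all have the same cuspidal support.

We claim that for some $p$, the supports for $X$ and $X'$ are not dual to each other. If both factors are cuspidal, this is strong multiplicity one. Suppose that exactly one is cuspidal, and take $p$ unramified. The ratio of the two Satake parameters has absolute value $1$ for the cuspidal factor, by Deligne's theorem, and $p^{\pm(w+1)}$ for the other. Suppose finally that neither is cuspidal. Comparing absolute values, duality at $p$ forces $\alpha_2\alpha_1'$ to be trivial on $\Q_p^\times$. This cannot hold for all $p$, because $\alpha_2\alpha_1'(-1)=-1$.

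By the claim and Lemma \ref{lem support}(a), each $\Omega\otimes X\otimes X'$ has zero coinvariants. The lemma follows from \eqref{eq adelic} and right exactness.
\end{proof}

\subsection{Conclusion}
Let $W_g$ be the map from $\Theta_g$ to functions on $\A^\times$ given by \eqref{def W}, with the integral taken over $G(\A)$. The space $\Theta_g$ is the restricted tensor product of the $\Theta_p(\sigma_{g,p}^\vee,\sigma_{g,p})$, and $W_g$ is the product of the $W_p$. For almost all $p$, the distinguished vector is formed from $\one_{M_2(\Z_p)\times\Z_p^\times}$ and spherical vectors with $\ell(v)=1$. Its image is $y\mapsto a_{p^{v_p(y)}}(g)$, which equals $1$ on $\Z_p^\times$. By Lemma \ref{lem inj}, the map $W_g$ is injective.

\begin{lem}\label{lem prop}
There is a constant $c_g$ such that $\beta=c_gW_g$ on $\Theta_g$.
\end{lem}

\begin{proof}
Suppose that $\Phi\in\Omega$ vanishes on the closed set $\{\rho\det\gamma=1\}$. The values of $\rho\det\gamma$ on the support of $\Phi$ form a compact subset of $\A\setminus\{1\}$. So $\Phi=\theta\Phi$ for some $\theta$ with $\theta(1)=0$, and Lemma \ref{lem beta}(b) gives $\beta(\Phi\otimes\ell\otimes v)(1)=0$.

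The closed set in question is isomorphic to $G(\A)$. Hence evaluation of $\beta$ at $1$ factors through
\[
(C_c^\infty(G(\A))\otimes\sigma_g^\vee\otimes\sigma_g)_{G(\A)^2}=(\sigma_g^\vee\otimes\sigma_g)_{G(\A)}=\C .
\]
Evaluation of $W_g$ at $1$ is a non-zero linear form on the same line. This gives the identity at $y=1$. It extends to all $y$, since both maps commute with translations.
\end{proof}

Let $j\geqslant0$. We say that a function on $\A^\times$ has \emph{type} $(j,g)$ if, for some finite set of primes $\Sigma$, it is the product of a function of $(y_p)_{p\in\Sigma}$ and
\[
\prod_{p\notin\Sigma}p^{jv_p(y_p)}a_{p^{v_p(y_p)}}(g).
\]
For $x\in\Theta_g$, the function $m\xi\mapsto m^jW_g(x)(m\xi)$ has type $(j,g)$.

\begin{lem}\label{lem indep}
Non-zero functions of pairwise distinct types are linearly independent.
\end{lem}

\begin{proof}
Suppose that the local factors of $(j,g)$ and $(j',g')$ agree for almost all $p$, and let $k,k'$ be the weights. The values at $p$ and $p^2$ show that $k+2j=k'+2j'$, and that the unitary automorphic representations attached to $g$ and $g'$ agree at almost all primes. By strong multiplicity one \cite{JS81}, $g=g'$, and so $j=j'$.

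Now let $f_1+\dots+f_r=0$ with distinct types, and choose one set $\Sigma$ for all the $f_i$. Choose distinct primes $p_2,\dots,p_r\notin\Sigma$ such that the local factors of $f_1$ and $f_i$ differ at $p_i$. Both take the value $1$ at $1$, so they are not proportional. Some finite combination of evaluations in $y_{p_i}$ therefore kills the factor of $f_i$ but not that of $f_1$. Apply all these combinations, and set $y_p=1$ at the remaining primes outside $\Sigma$. This gives $f_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}{\rm(ii)} and of the Corollary]
Let $F\in\cP$. By Lemma \ref{lem sym}(b), we may replace $F$ by $\frac12(F(\gamma)-F(\gamma^\iota))$ without changing $[F]$. By \eqref{eq Cauchy}, write $F=\sum_{j,w}(\det)^jF_{j,w}$ with $F_{j,w}\in\cP_w$. Each $F_{j,w}$ is odd under $\iota$, and $\bB(F)=\sum D^j\bB(F_{j,w})$.

By Lemma \ref{lem spectral}, the class of $\Psi_{F_{j,w}}$ in $\cC_w$ is the image of a finite sum of elements $x_{j,g}\in\Theta_g$, with $g$ of weight $w+2$. Write $\pr\bB(F)=\sum b_mq^m$. Lemmas \ref{lem beta}(c) and \ref{lem prop} give
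\begin{equation}\label{eq final}
\one_\cU(\xi)\,b_m=\sum_{j,g}c_g\,m^j\,W_g(x_{j,g})(m\xi)\qquad(m\in\Q_{>0},\ \xi\in\widehat\Z^\times).
\end{equation}
Adding to \eqref{eq final} its translate by $-1$, we see that $m\xi\mapsto b_m$ is a sum of functions of types $(j,g)$, where $g$ has weight at least $2$ and $c_g\neq0$.

We first deduce that every $c_g$ is non-zero. By \cite[Theorem I]{RX20}, for $k,l\geqslant1$, every modular form of weight $k+l$ on a principal congruence subgroup is an Eisenstein series plus a sum of products of Eisenstein series of weights $k$ and $l$, of some larger level. So for a newform $g$ of weight at least $2$, we can choose $F$ with $\pr\bB(F)=g$. Then $m\xi\mapsto b_m=a_m(g)$ is a non-zero function of type $(0,g)$. Lemma \ref{lem indep} shows that $c_g\neq0$.

Now suppose that $\bB(F)\in\cE$, so that the left-hand side of \eqref{eq final} is zero. By Lemma \ref{lem indep}, each term on the right is zero. As $c_g\neq0$ and $W_g$ is injective, every $x_{j,g}$ vanishes. Lemma \ref{lem res} gives $F_{j,w}\in\cR$ for all $j$ and $w$.

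Finally, $\cR$ is stable under multiplication by $\det$. Indeed, this operation preserves cyclic functions, and it acts on $\Sym^2\cE_0$ by $f\odot g\mapsto Df\odot g+f\odot Dg$. Hence $F\in\cR$, which proves the theorem.

It remains to identify the image of $\pr\bB$. It contains $S_k$ for $k\geqslant2$ by \cite{RX20}, and it is stable under $D$. For $F$ in $\cP_w$, the formula for $b_m$ above involves only the types $(0,g)$ with $g$ of weight $w+2$. On the other hand, $S_k$ is spanned by the forms $g(r\tau)$ with $g$ a newform of weight $k$ and $r\in\Q_{>0}$, and the coefficients of $D^j(g(r\tau))$ give a function of type $(j,g)$. By Lemma \ref{lem indep}, $\pr\bB(\cP_w)\subset S_{w+2}$. With \eqref{eq Cauchy}, this proves the Corollary.
\end{proof}

\section{Some open questions}

The proof of Lemma \ref{lem spectral} uses auxiliary primes to separate systems of Hecke eigenvalues. Given an identity of known level and weight, how small can the level of the cyclic function $F$ be?

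Theorem \ref{main thm} accounts for the relations among brackets of one fixed order by using brackets of other orders as well. Which of these relations already follow from Theorem \ref{thm RC}, from its transforms under rational linear changes of the parameters, and from the linear relations among Eisenstein series?

One may ask for an integral version of Theorem \ref{main thm}, which would describe congruences between convolution sums. The separation of cuspidal and Eisenstein eigenvalues used here fails modulo Eisenstein primes.

Liouville's method also applies to products of a unary theta series and an Eisenstein series. The relevant theta correspondence is then the Shintani lift, which vanishes when a central $L$-value does. We therefore expect the analogue of Theorem \ref{main thm}(ii) to fail in half-integral weight, with a defect described by the newforms whose central value is zero. We have not proved this.

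\end{document}
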